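\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline{\Omega}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Lagrange multiplier of the convexity constraint is a function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimizers of integral functionals over convex functions satisfy an Euler--Lagrange equation, due to Lions, in which the constraint is represented by a nonnegative matrix of Radon measures. We prove that, in every dimension and for every $C^2$ Lagrangian that is convex in the gradient, this matrix can be chosen to be an integrable function in the domain. For uniformly convex data it can be chosen locally bounded. We treat both prescribed exterior values and the natural boundary conditions of the Rochet--Chon\'e model. For the planar Rochet--Chon\'e model on a strictly convex domain, the multiplier is bounded up to the boundary. As a consequence, the convexity constraint can be replaced by an exact penalty.
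\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the regularity of the Lagrange multiplier that a convexity constraint produces in the calculus of variations. In general this multiplier has been known only as a matrix of measures. We show that it can be chosen to be a function, and a locally bounded one when the data are uniformly convex. The precise statements are Theorems \ref{thmD}, \ref{thmN} and \ref{thmL} in Section \ref{main_sec}. We first describe the problem and its history.

Let $\Om\subset\R^n$, $n\geq2$, be bounded, open and convex, and let
\[
J(w)=\int_\Om F(x,w,Dw)\,dx .
\]
Given a convex function $\varphi$ on an open convex set $\tilde\Om\supset\bOm$, we consider
\begin{equation}\label{PD}
\inf_{w\in\bar S[\varphi,\Om]}J(w),\qquad \bar S[\varphi,\Om]=\{w:\Om\to\R\mid w,\text{ extended by }\varphi,\text{ is convex in }\tilde\Om\}.
\end{equation}
Given a convex obstacle $g$, we also consider the problem with natural boundary conditions
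\begin{equation}\label{PN}
\inf\{J(w)\mid w\text{ is convex and }w\geq g\text{ in }\Om\}.
\end{equation}
Lions \cite{Li} identified the dual of the cone of convex functions. He deduced that minimizers under a convexity constraint satisfy an equation of the form
\begin{equation}\label{EL}
F_z(x,u,Du)-\dv F_p(x,u,Du)=\sum_{i,j=1}^n\frac{\p^2\mu_{ij}}{\p x_i\p x_j},
\end{equation}
where $\mu=(\mu_{ij})$ is a nonnegative symmetric matrix of Radon measures; see also \cite{Car,CLR2}.

\subsection{Approximation by equations of Abreu type}
If the constraint is replaced by the barrier $-\e\int\log\det D^2w$, one obtains a fourth order equation of Abreu type. It is (\ref{EL}) with $\mu=\e(D^2u_\e)^{-1}$. Carlier and Radice \cite{CR} approximated (\ref{PD}) in this way when $F$ does not depend on the gradient. Le \cite{Le1} treated gradient-dependent Lagrangians in the plane, and the resulting singular Abreu equations were studied further in \cite{KLWZ,Le2}. The motivation given in \cite{Le1} is that the structure of $\mu$ is ``mysterious'', so that one looks for explicit substitutes. These works solve the approximating equations and study the convergence of $u_\e$. They give no regularity for $\mu$ itself.

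\subsection{The Rochet--Chon\'e model}
The monopolist's problem of Rochet and Chon\'e \cite{RC}, with quadratic cost and uniformly distributed types, is (\ref{PN}) with
\begin{equation}\label{FRC}
F(x,z,p)=\tfrac12|p|^2-x\cdot p+z,\qquad g=0 .
\end{equation}
Much is known about its minimizer. It is $C^1$ in $\Om$ \cite{RC,CLR1}, and it is $C^{1,1}_{loc}$ by an argument of Caffarelli and Lions; see \cite{MRZ1,WZ}. Chen, Figalli and Zhang \cite{CFZ} proved that it is globally $C^{1,1}$ on strictly convex planar domains.

Much less is known about the multiplier. In the plane, the optimality condition has been written along the segments on which $u$ is affine by McCann and Zhang \cite{MZ} and by McCann, Rankin and Zhang \cite{MRZ2}. Tobasco \cite{To} computed $\mu$ along such segments in planar problems from the theory of wrinkling, where $F$ is linear in $z$. As far as we know, the following questions have remained open in general.

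\medskip
\noindent{\bf Question 1.} Can the multiplier in (\ref{EL}) be chosen absolutely continuous?

\smallskip
\noindent{\bf Question 2.} Can it be chosen locally bounded?

\medskip
\noindent We answer the first question positively for all $C^2$ Lagrangians that are convex in $p$, and the second for uniformly convex data. There is no restriction on the dimension, and no regularity of $\p\Om$ is needed.

\subsection{Multipliers from martingales}
Write $f$ for the left hand side of (\ref{EL}). We have to find a regular solution of $\p_{ij}\mu_{ij}=f$ subject to $\mu\geq0$ and $\mu D^2u=0$. There are two main difficulties.
\begin{itemize}
\item[(D1)] The equation has no smoothing effect. The homogeneous equation has nonnegative solutions carried by lines. Linear theory does provide regular solutions, but it respects neither side condition.
\item[(D2)] The boundary conditions generate singular measures on $\p\Om$, and $f$ need not be bounded near $\p\Om$. These singularities could travel into $\Om$ along the sets where $u$ is affine.
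\end{itemize}

The first variation, corrected by the multipliers of the other constraints, is a difference of two measures in convex order. Any martingale $(X,Y)$ joining these measures yields a multiplier, which is a superposition of rank one measures on the segments $[X,Y]$; see \cite{CLR2,BB} for representations of this kind. We need a martingale whose segments do not concentrate.

We use martingales of Bass type \cite{Ba,BBHK,BBST}, with a non-Gaussian kernel as in \cite{Ts}. For each fixed value of the noise, $X$ and $Y$ are then gradients of convex functions at one and the same point. Hence the law of $(1-t)X+tY$ can be estimated by comparing Monge--Amp\`ere measures. This comparison is McCann's \cite{Mc}. Santambrogio \cite{Sa} used it to bound the transport density, which is the first order analogue of $\mu$; see also \cite{DP}.

Two further ingredients are needed here. First, we split the martingale into a step with a compactly supported kernel and a step with the kernel $e^{-|z|}$. The Harnack inequality for $e^{-|z|}$ then lets us use either endpoint of a segment and still integrate over the noise. Second, we estimate the integral in $t$ by a quantity that is an exact derivative. This gains a factor of the distance to the boundary and resolves (D2).

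\medskip
\noindent{\bf Notation.} We write $R$ for the diameter of $\Om$, $d(x)=\dist(x,\p\Om)$ and $\Om_r=\{x\in\Om: d(x)>r\}$. Repeated indices are summed, $A:B=A_{ij}B_{ij}$, and $|\mu|$ is the trace of a nonnegative matrix or matrix measure $\mu$. We identify an absolutely continuous measure with its density and write $T_\#\gamma$ for a push-forward. The cone of Lipschitz convex functions on $\bOm$ is $\cC$. When needed, we extend its elements to Lipschitz convex functions on $\R^n$, and $u_\delta$ denotes a standard mollification. The set of finite signed measures $\sigma$ on $\bOm$ with $\int w\,d\sigma\geq0$ for all $w\in\cC$ is $\cC^*$.

Section \ref{main_sec} states the results and Section \ref{tools_sec} collects the tools. The multiplier is constructed and estimated in Section \ref{mult_sec}. Section \ref{min_sec} contains estimates for minimizers, and Section \ref{pf_sec} completes the proofs.

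\section{Statements of the results}\label{main_sec}
Let $u\in\cC$ and $f\in L^1(\Om)$. A \emph{multiplier} for $(u,f)$ is a function $\mu\in L^1(\Om)$, with values in the nonnegative symmetric matrices, such that
\begin{gather}
\p_{ij}\mu_{ij}=f\quad\text{in the sense of distributions in }\Om,\label{M1}\\
\mu:D^2u_\delta\to0\quad\text{in }L^1_{loc}(\Om)\text{ as }\delta\to0.\label{M2}
\end{gather}
By Fatou's lemma, (\ref{M2}) implies $\mu D^2u=0$ a.e., and the two conditions are equivalent if $u\in C^{1,1}_{loc}(\Om)$. Testing (\ref{M1}) with $w_\delta-u_\delta$ shows that a multiplier certifies criticality: $\int f(w-u)\geq0$ for every convex $w$ that equals $u$ outside a compact subset of $\Om$.

We assume that
\begin{equation}\label{HF}
F\in C^2(\bOm\times\R\times\R^n)\quad\text{and}\quad F_{pp}\geq0 .
\end{equation}
For a minimizer $u$, we let $f$ be the distribution $F_z(x,u,Du)-\dv F_p(x,u,Du)$ in $\Om$.

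\begin{thm}[The multiplier for prescribed exterior values]\label{thmD}
Assume (\ref{HF}), let $\varphi\in C^2(\tilde\Om)$ be convex, and let $u$ be a minimizer of (\ref{PD}). Then $f\in L^1(\Om)$, and $(u,f)$ has a multiplier $\mu$ with the following properties.
\begin{itemize}
\item[(i)] For every $w\in C^2(\R^n)$ with $w=\varphi$ and $Dw=D\varphi$ on $\p\Om$,
\begin{equation}\label{bdryid}
\int_\Om f(w-u)\,dx=\int_\Om\mu:D^2w\,dx .
\end{equation}
\item[(ii)] If $F_{pp}>0$ and $D^2\varphi>0$, then $u\in C^{1,1}_{loc}(\Om)$ and $|\mu|\leq Cd^{-n}$ a.e.
\item[(iii)] If $F$ does not depend on $p$, then $|\mu|\leq Cd^{1-n}$ a.e.
\end{itemize}
The constant $C$ depends only on $n$, $\Om$, $F$ and $\varphi$.
\end{thm}

\begin{rem}\label{pen_rem}
Let $\kappa(w)\geq0$ be the negative part of the least eigenvalue of $D^2w$. In case (ii), suppose that $F$ is convex in $(z,p)$. Then (\ref{bdryid}) gives
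\[
J(w)+C\int_\Om d^{-n}\kappa(w)\,dx\geq J(u)
\]
for every $w$ as in (i), convex or not. Thus a penalty with a finite coefficient already accounts for the constraint.
\end{rem}

The second theorem treats natural boundary conditions.

\begin{thm}[The multiplier for natural boundary conditions]\label{thmN}
Assume (\ref{HF}) and let $g\in\cC$. Let $u$ minimize $J$ over $\{w\in\cC: w\geq g\}$. Then $f\in L^1(\Om)$. There are a finite measure $\lambda\geq0$ on $\{x\in\bOm:u=g\}$, with $\lambda\leq f^+$ in $\Om$, and a finite nonnegative matrix measure $\mu$ on $\bOm$ such that
\begin{equation}\label{ELN}
\int_\Om\big(F_z\,w+F_p\cdot Dw\big)dx=\int_{\bOm}w\,d\lambda+\int_{\bOm}D^2w:d\mu\quad\text{for all }w\in C^2(\R^n).
\end{equation}
Here $F_z$ and $F_p$ are evaluated at $(x,u,Du)$. Moreover:
\begin{itemize}
\item[(i)] In $\Om$, $\mu$ is a function, and it is a multiplier for $(u,f-\lambda)$. If $\Om$ is strictly convex, then $\mu(\p\Om)=0$.
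\item[(ii)] If $F_{pp}>0$, then $|\mu|\leq Cd^{-n}$ a.e. in $\Om$, with $C$ depending only on $n$, $\Om$, $F$ and $\|u\|_{C^{0,1}(\bOm)}$.
\item[(iii)] If $n=2$ and $f\in L^\infty(\Om)$, then $\mu\in L^\infty(\Om)$.
\end{itemize}
\end{thm}

\begin{cor}[The Rochet--Chon\'e model]\label{corRC}
Let $u$ be the minimizer of (\ref{PN}), (\ref{FRC}). Put $\omega=1$ if $n=2$ and $\Om$ is strictly convex, and $\omega=d^{-n}$ otherwise. There are functions $\lambda$ and $\mu\geq0$ and a constant $\Lambda$ such that, in $\Om$,
\[
n+1-\Delta u-\lambda=\p_{ij}\mu_{ij},\qquad \mu D^2u=0,\qquad 0\leq\lambda\leq(n+1)\chi_{\{u=0\}},\qquad|\mu|\leq\Lambda\omega .
\]
If $\Om$ is strictly convex, then every $w\in C^2(\R^n)$ that is nonnegative in $\Om$ satisfies
\begin{equation}\label{exact}
\frac12\int_\Om|Dw-Du|^2dx\leq J(w)+\Lambda\int_\Om\omega\,\kappa(w)\,dx-J(u),
\end{equation}
and the infimum of the right hand side over such $w$ is zero.
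\end{cor}

Theorem \ref{thmD} rests on a general estimate that does not involve the Lagrangian. It says that the multiplier is locally as integrable as the first variation.

\begin{thm}[$L^q$ estimates for the multiplier]\label{thmL}
Let $\varphi$ be any convex function on $\tilde\Om$. Let $u\in\bar S[\varphi,\Om]$ and $f\in L^1(\Om)$ satisfy $\int_\Om f(w-u)\,dx\geq0$ for all $w\in\bar S[\varphi,\Om]$. Then $(u,f)$ has a multiplier $\mu$ with the following properties, where $C$ depends only on $n$.
\begin{itemize}
\item[(i)] $\|\mu\|_{L^q(\Om_r)}\leq CR^2(R/r)^{n-1}\|f\|_{L^q(\Om)}$ for $1\leq q\leq\infty$ and $0<r\leq R/2$.
\item[(ii)] If $-MR/d\leq f\leq M$ for a constant $M>0$, then $|\mu|\leq CMR^2(R/d)^n$.
\item[(iii)] If $\varphi\in C^1(\tilde\Om)$, then (\ref{bdryid}) holds.
\end{itemize}
\end{thm}

All of these results are proved in Section \ref{pf_sec}.

\begin{rem}
With $\varphi=u$, Theorem \ref{thmL} applies on subdomains to any local minimizer with integrable first variation, whatever the boundary condition and whether or not $F$ is convex. On concentric balls it gives $\|\mu\|_{L^q(B_r)}\leq C(n)r^2\|f\|_{L^q(B_{2r})}$.
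\end{rem}

\begin{rem}
Multipliers need not be unique, and the theorems assert that a regular one exists. We do not claim that it is the limit of the matrices $\e(D^2u_\e)^{-1}$. Nor do we claim that the powers of $d$ are optimal.
\end{rem}

\section{Tools used in the proofs}\label{tools_sec}
The first tool is the description of the convex order by martingales.

\begin{thm}[Strassen \cite{St}]\label{strassen}
If $\sigma\in\cC^*$, there is a Borel family of probability measures $P_x$ on $\bOm$ such that $P_x$ has barycenter $x$ and $\sigma^+=\int P_x\,d\sigma^-(x)$.
\end{thm}

The second tool measures concentration. For a finite measure $\rho\geq0$ on $\R^n$, put
\[
K(\rho,s)=\sup\{\rho(E):|E|\leq s\}.
\]
If $\rho\in L^1$, then $K(\rho,s)$ is the integral over $(0,s)$ of the decreasing rearrangement of $\rho$. It is then continuous and concave in $s$ and vanishes at $s=0$. In particular,
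\begin{equation}\label{Kscale}
K(\rho,As)\leq AK(\rho,s)\quad\text{for }A\geq1 .
\end{equation}
We use two standard facts. In both, $O$ is an open set.
\begin{itemize}
\item[(K1)] If $\rho\in L^1$ and $\gamma(E)\leq K(\rho,|E|)$ for all Borel $E\subset O$, then $\gamma$ has a density in $O$, and $\|\gamma\|_{L^q(O)}\leq\|\rho\|_{L^q}$ for $1\leq q\leq\infty$. This is the Hardy--Littlewood--P\'olya principle \cite[Chapter 2]{BS}.
\item[(K2)] Let $\gamma_j\rightharpoonup\gamma$, and let $\Phi$ be continuous and nondecreasing. If $\gamma_j(E)\leq\Phi(|E|)+o(1)$ for all open $E\subset O$, then $\gamma(E)\leq\Phi(|E|)$ for all Borel $E\subset O$. This follows from lower semicontinuity on open sets and outer regularity.
\end{itemize}
The next lemma is a form of the estimate in \cite{Mc}.

\begin{lem}\label{compare}
Let $\gamma$ be a finite absolutely continuous measure and let $0<\theta\leq1$. If $h_0$ and $h-\theta h_0$ are convex on $\R^n$, then
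\[
(Dh)_\#\gamma\,(E)\leq K\big((Dh_0)_\#\gamma,\theta^{-n}|E|\big)\quad\text{for every Borel set }E .
\]
\end{lem}
\begin{proof}
Let $Z$ be a compact set on which $h$ is differentiable and $Dh\in E$. Then $h_0$ is also differentiable on $Z$, and $Dh_0(Z)$ is compact. The Monge--Amp\`ere measure is superadditive and $n$-homogeneous \cite[Chapter 2]{Fi}. Hence $\theta^n|Dh_0(Z)|\leq|Dh(Z)|\leq|E|$. Since $\gamma(Z)\leq(Dh_0)_\#\gamma\,(Dh_0(Z))$, the lemma follows by inner regularity.
\end{proof}

The last two lemmas remove all constraints other than convexity.

\begin{lem}\label{obst}
Let $\Gamma=\emptyset$ or $\Gamma=\p\Om$. Let $u,g\in\cC$ with $g\leq u$, and $g=u$ on $\Gamma$. Let $\sigma$ be a finite signed measure on $\bOm$ such that $\int(w-u)\,d\sigma\geq0$ whenever $w\in\cC$, $w\geq g$ and $w=u$ on $\Gamma$. Then there are a measure $0\leq\lambda\leq\sigma^+$ carried by $\{u=g\}$ and a finite measure $\beta\geq0$ on $\Gamma$ such that
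\[
\sigma':=\sigma-\lambda+\beta\in\cC^*\quad\text{and}\quad\int u\,d\sigma'=0 .
\]
\end{lem}
\begin{proof}
Given $w\in\cC$, let $c=\max_\Gamma(w-u)^+$, with $c=0$ if $\Gamma=\emptyset$. The function $\tilde w=\max(w-c,g)$ is admissible, and $-c\leq\tilde w-w\leq(g-w)^+$. Therefore
\[
0\leq\int(w-u)\,d\sigma+\int(g-w)^+d\sigma^++c\,\sigma^-(\bOm).
\]
The right hand side is the maximum of
\[
\mathcal L(w;\lambda,\beta)=\int(w-u)\,d\sigma+\int(g-w)\,d\lambda+\int(w-u)\,d\beta
\]
over all pairs with $0\leq\lambda\leq\sigma^+$ and with $\beta\geq0$ on $\Gamma$ of mass at most $\sigma^-(\bOm)$. These pairs form a weak* compact convex set. The function $\mathcal L$ is affine in $w$, and it is affine and continuous in $(\lambda,\beta)$. By the minimax theorem \cite{Fan}, one pair satisfies $\mathcal L(w;\lambda,\beta)\geq0$ for all $w\in\cC$.

Taking $w=u$ shows that $\lambda$ is carried by $\{u=g\}$. Thus $\mathcal L=\int(w-u)\,d\sigma'$. Taking $w=0$ and $w=2u$ gives $\int u\,d\sigma'=0$, and then $\sigma'\in\cC^*$.
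\end{proof}

\begin{lem}\label{glue}
Let $u\in\bar S[\varphi,\Om]$ be extended by $\varphi$. Put
\[
\cA=\{(a,p):a\in\p\Om,\ p\in\p u(a)\cap\p\varphi(a)\},\quad\ell_{a,p}(x)=u(a)+p\cdot(x-a),\quad g=\max_{\cA}\ell_{a,p}.
\]
Then $g\leq u$, with equality on $\p\Om$. Every $w\in\cC$ with $w\geq g$ in $\Om$ and $w=u$ on $\p\Om$ belongs to $\bar S[\varphi,\Om]$.
\end{lem}
\begin{proof}
The set $\cA$ is compact. Every $a\in\p\Om$ occurs in it, as one sees by taking limits of subgradients at exterior points. This gives the first claim. The extension of $w$ by $\varphi$ is continuous in $\tilde\Om$ and locally convex off $\p\Om$. At $a\in\p\Om$ it is supported by $\ell_{a,p}$. Hence it is convex.
\end{proof}

\section{A priori estimates for the multiplier}\label{mult_sec}
In this section $C$ depends only on $n$. The goal is the following theorem.

\begin{thm}\label{key}
Let $\sigma\in\cC^*$, and suppose that $\sigma$ has a density $f$ in $\Om$. There is a finite nonnegative matrix measure $\mu$ on $\bOm$ such that
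\begin{equation}\label{divdiv}
\int D^2w:d\mu=\int w\,d\sigma\quad\text{for all }w\in C^2(\R^n).
\end{equation}
It has a density in $\Om$. If $\sigma^-(\p\Om)=0$ or $\Om$ is strictly convex, then $\mu(\p\Om)=0$. Moreover:
\begin{itemize}
\item[(i)] $\|\mu\|_{L^q(\Om_r)}\leq CR^2(R/r)^{n-1}\|f\|_{L^q(\Om)}$ for $1\leq q\leq\infty$ and $0<r\leq R/2$. If $|\sigma|(\p\Om)=0$, then also $\|\mu\|_{L^q(\Om)}\leq CR^2\|f\|_{L^q(\Om)}$.
\item[(ii)] If $-MR/d\leq f\leq M$ for a constant $M>0$, then $|\mu|\leq CMR^2(R/d)^n$ in $\Om$.
\item[(iii)] If $n=2$, then $\|\mu\|_{L^\infty(\Om)}\leq CR^2\|f^-\|_{L^\infty(\Om)}$.
\end{itemize}
\end{thm}

\begin{rem}
No gain of integrability or continuity over $f$ is possible. Let $\Om=(-1,1)^n$, $x=(x_1,x')$ and $\sigma=(3x_1^2-1)\psi(x')\,dx$ with $0\leq\psi\in L^1$. Testing (\ref{divdiv}) with $|x'|^2$ shows that only $\mu_{11}$ can be nonzero. Hence the only nonnegative solution is $\mu=\frac14(1-x_1^2)^2\psi(x')\,e_1\otimes e_1$.
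\end{rem}

The proof has three parts.
\begin{itemize}
\item We join approximations of $\sigma^-$ and $\sigma^+$ by a martingale with two steps (Lemma \ref{bass}).
\item We estimate the first step, which has a compactly supported kernel (Lemma \ref{step0}).
\item We estimate the second step, which has an exponential kernel (Lemmas \ref{step1} and \ref{timeint}).
\end{itemize}

Translate $\Om$ so that its barycenter is $0$. Take $P_x$ from Theorem \ref{strassen}. For small $\e>0$ put
\begin{equation}\label{rhos}
\rho_0=f^-\chi_{\Om_\e}+2^n\e\chi_{\Om/2},\qquad\rho_2=\int_{\Om_\e}P_x\,f^-(x)\,dx+\e\chi_\Om .
\end{equation}
These measures have the same mass and barycenter, and $\rho_0$ has compact support in $\Om$. Also $\rho_2\leq\sigma^++\e\chi_\Om$. We write $\rho_2'$ for the restriction of $\rho_2$ to $\Om$, so that $\rho_2'\leq f^++\e$.

We use the probability densities
\[
b_0=|B_1|^{-1}\chi_{B_1},\qquad b_1(z)=c_ne^{-|z|},\qquad k=b_0*b_1 .
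\]
Since $b_1(x+z)\leq e^{|z|}b_1(x)$, they satisfy
\begin{equation}\label{ker}
e^{-2}k(x)\leq b_1(x+z)\leq e^2k(x)\ \text{ for }|z|\leq1,\qquad b_1(z)b_0(x)\leq Ck(x+z),\qquad|Db_1|\leq b_1 .
\end{equation}

Let $\mathcal V$ be the set of convex functions $v$ on $\R^n$ whose subgradients lie in $\bOm$ and whose Legendre transform satisfies $\int v^*d\rho_2<\infty$. It contains the support function $s_\Om$ of $\Om$. If $v\in\mathcal V$, then $v^*$ is finite in $\Om$, so $x\cdot y-v(x)\to-\infty$ as $|x|\to\infty$ for every $y\in\Om$. In particular, $v$ is affine on no line. It follows that $v*k$ and $v*b_1$ are $C^2$ with positive definite Hessians, and that their gradients are $C^1$ diffeomorphisms of $\R^n$ onto $\Om$.

The next lemma is an existence result for martingales of Bass type. Results of this kind are in \cite{BBST,Ts,AM,Ma}. We include a direct proof of the version we need, which uses the variation of \cite{Ga}.

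\begin{lem}\label{bass}
There are $v\in\mathcal V$ and a finite absolutely continuous measure $\alpha$ such that
\[
(D(v*k))_\#\alpha=\rho_0\quad\text{and}\quad(Dv)_\#(\alpha*k)=\rho_2 .
\]
\end{lem}
\begin{proof}
\emph{Step 1: A minimization problem.} For $v\in\mathcal V$ put
\[
\cD(v)=\int v^*\,d\rho_2-\int(v*k)^*\,d\rho_0 .
\]
Adding an affine function to $v^*$ adds the same function to $(v*k)^*$ and leaves $\cD$ unchanged. So we may normalize $v^*\geq0=v^*(0)$, and then $v(0)=0$. Jensen's inequality gives $v*k\geq v$, hence $(v*k)^*\leq v^*$. It also gives $\int v^*dP_x\geq v^*(x)$. Therefore
\[
\cD(v)\geq\e\int_\Om\big(v^*(y)-v^*(y/2)\big)dy\geq\frac\e2\int_\Om v^*\,dy .
\]

Let $(v^j)$ be a normalized minimizing sequence. It is equi-Lipschitz, so we may assume that it converges locally uniformly to some $v$ with subgradients in $\bOm$. The convex functions $(v^j)^*$ are bounded in $L^1(\Om)$, hence locally bounded in $\Om$. Thus, for $y\in\supp\rho_0$,
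\[
x\cdot y-v^j*k(x)\leq x\cdot y-v^j(x)\leq A-|x|/A
\]
with $A$ independent of $j$ and $y$. It follows that $(v^j*k)^*\to(v*k)^*$ uniformly on $\supp\rho_0$. Since $v^*\leq\liminf(v^j)^*$ everywhere, Fatou's lemma shows that $v\in\mathcal V$ and that $v$ minimizes $\cD$. Let $\alpha$ be the image of $\rho_0$ under the inverse of $D(v*k)$.

\emph{Step 2: The first variation.} For $\eta\in C(\bOm)$ and $\tau>0$, let
\[
v^\tau(x)=\max_{y\in\bOm}\big(x\cdot y-v^*(y)-\tau\eta(y)\big).
\]
Then $(v^\tau)^*\leq v^*+\tau\eta$, $v^\tau\in\mathcal V$ and $|v^\tau-v|\leq\tau\max|\eta|$. At $y=D(v*k)(x)$ we have
\[
(v^\tau*k)^*(y)\geq x\cdot y-v^\tau*k(x)=(v*k)^*(y)-(v^\tau-v)*k(x).
\]
Since $k$ is even, we obtain
\[
0\leq\cD(v^\tau)-\cD(v)\leq\tau\int\eta\,d\rho_2+\int(v^\tau-v)\,d(\alpha*k).
\]
If $y_\tau$ attains the maximum that defines $v^\tau(x)$, then $v^\tau(x)-v(x)\leq-\tau\eta(y_\tau)$. As $\tau\to0$, every limit point of $y_\tau$ lies in $\p v(x)$. Dividing by $\tau$ and using Fatou's lemma, we get $\int\eta(Dv)\,d(\alpha*k)\leq\int\eta\,d\rho_2$. Replacing $\eta$ by $-\eta$ gives equality.
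\end{proof}

Now set
\[
v_2=v,\quad v_1=v*b_1,\quad v_0=v_1*b_0=v*k,\qquad\alpha_0=\alpha,\quad\alpha_1=\alpha*b_0,\quad\alpha_2=\alpha*k,
\]
and let $\rho_1=(Dv_1)_\#\alpha_1$. Then $\rho_j=(Dv_j)_\#\alpha_j$ for $j=0,1,2$. For $j=0,1$, $t\in[0,1]$ and $z\in\R^n$, define
\[
h^j_{t,z}=(1-t)v_j+t\,v_{j+1}(\cdot+z),\qquad\xi^j_z=Dv_{j+1}(\cdot+z)-Dv_j,\qquad\gamma^j_{t,z}=(Dh^j_{t,z})_\#\alpha_j,
\]
and
\[
\mu^j=\int_{\R^n}\int_0^1(1-t)\,(Dh^j_{t,z})_\#\big(\xi^j_z\otimes\xi^j_z\,\alpha_j\big)\,dt\;b_j(z)\,dz .
\]
Apply Taylor's formula to $w\in C^2(\R^n)$ on the segment from $Dv_j(x)$ to $Dv_{j+1}(x+z)$, and integrate against $b_j(z)\,dz\,d\alpha_j(x)$. The first order term drops out, because $\int\xi^j_z(x)b_j(z)\,dz=0$ for every $x$. Hence $\int D^2w:d\mu^j=\int w\,d(\rho_{j+1}-\rho_j)$. So $\mu_\e:=\mu^0+\mu^1$ is a nonnegative matrix measure on $\bOm$ with
\begin{equation}\label{taylor}
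\int D^2w:d\mu_\e=\int w\,d(\rho_2-\rho_0).
\end{equation}
Note that $|\xi^j_z|\leq R$.

For a unit vector $\nu$, let $\phi_\nu=s_\Om(\nu)-Dv\cdot\nu$. This function is nonnegative. We will use that $d(y)=\min_{|\nu|=1}(s_\Om(\nu)-y\cdot\nu)$ for $y\in\Om$.

\begin{lem}\label{step0}
Let $\gamma$ be $\rho_1$, or $\gamma^0_{t,z}$ with $|z|\leq1$. Then $\gamma$ is absolutely continuous, and
\[
K(\gamma,s)\leq CK(\rho_0,s),\qquad\|d\cdot\gamma\|_{L^\infty}\leq C\|d\cdot\rho_0\|_{L^\infty}.
\]
\end{lem}
\begin{proof}
Since $\rho_1=\int\gamma^0_{1,z}b_0(z)\,dz$, it suffices to treat $\gamma^0_{t,z}$. Write $h=h^0_{t,z}$. By (\ref{ker}), $D^2v_1(x+z)\geq e^{-2}D^2v_0(x)$, and so $D^2h\geq e^{-2}D^2v_0$. The first estimate follows from Lemma \ref{compare} and (\ref{Kscale}).

The density of $\gamma^0_{t,z}$ at $y=Dh(x)$ is
\[
\rho_0(Dv_0(x))\,\frac{\det D^2v_0(x)}{\det D^2h(x)}\leq e^{2n}\rho_0(Dv_0(x)).
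\]
Choose $\nu$ with $d(Dv_0(x))=s_\Om(\nu)-Dv_0(x)\cdot\nu=\phi_\nu*k(x)$. By (\ref{ker}),
\[
d(y)\leq s_\Om(\nu)-y\cdot\nu=(1-t)\,\phi_\nu*k(x)+t\,\phi_\nu*b_1(x+z)\leq e^2d(Dv_0(x)).
\]
This gives the second estimate.
\end{proof}

In the second step we can use either endpoint of the segments.

\begin{lem}\label{step1}
Let $z\in\R^n$ and let $E$ be a Borel set.
\begin{itemize}
\item[(i)] For $t<1$, we have $\gamma^1_{t,z}(E)\leq K(\rho_1,(1-t)^{-n}|E|)$.
\item[(ii)] Let $t\geq1/2$. Suppose that $E\subset\Om_r$ and $(1-t)R\leq r$, or that $\rho_2(\p\Om)=0$. Then
\[
b_1(z)\gamma^1_{t,z}(E)\leq CK(\rho_2',|E|).
\]
\end{itemize}
\end{lem}
\begin{proof}
Part (i) is Lemma \ref{compare} with $h_0=v_1$ and $\theta=1-t$.

For (ii), the second inequality in (\ref{ker}) gives $b_1(z)\alpha_1(x)\leq C\alpha_2(x+z)$. Hence
\begin{equation}\label{target}
b_1(z)\,(Dv(\cdot+z))_\#\alpha_1\leq C\rho_2 .
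\end{equation}
Let $\alpha_1'$ be the restriction of $\alpha_1$ to $\{x:Dv(x+z)\in\Om\}$. If $\rho_2(\p\Om)=0$, then $\alpha_1'=\alpha_1$ by (\ref{target}). In the other case, $|Dv(x+z)-Dh^1_{t,z}(x)|\leq(1-t)R\leq r$, so $Dh^1_{t,z}(x)\in E$ implies $Dv(x+z)\in\Om$. In both cases $\gamma^1_{t,z}(E)=(Dh^1_{t,z})_\#\alpha_1'(E)$. Now apply Lemma \ref{compare} to $\alpha_1'$ with $h_0=v(\cdot+z)$ and $\theta=t$, and use (\ref{target}) and (\ref{Kscale}).
\end{proof}

The bound in part (i) improves after integration in $t$.

\begin{lem}\label{timeint}
For $0<\theta<1$, let
\[
m_{z,\theta}=\int_0^{1-\theta}(1-t)\,(Dh^1_{t,z})_\#\big(|\xi^1_z|^2\alpha_1\big)\,dt .
\]
\begin{itemize}
\item[(i)] If $\theta\leq r/R$, then $m_{z,\theta}\leq CR^2r^{-1}\theta^{1-n}(1+|z|)\,\|d\cdot\rho_1\|_{L^\infty}$ in $\Om_r$.
\item[(ii)] If $n=2$, then $m_{z,\theta}\leq CR^2(1+|z|)\,\|\rho_1\|_{L^\infty}$ in $\Om$.
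\end{itemize}
\end{lem}
\begin{proof}
Replace $v(\cdot+z)$ by a mollification $\tilde v$ of radius at most $1$. As the radius tends to zero, the gradients converge boundedly a.e., so the corresponding measures converge weakly. It is therefore enough to prove the bounds for $\tilde v$. Since $v$ is $R$-Lipschitz, we have $|v_1-\tilde v|\leq CR(1+|z|)$.

\emph{Step 1: An exact derivative.} Let $h_t=(1-t)v_1+t\tilde v$. For $t<1$, $Dh_t$ is a $C^1$ diffeomorphism of $\R^n$ onto $\Om$. Fix $y\in\Om$ and define the $C^1$ curve $x(t)$ by $Dh_t(x(t))=y$. At $x(t)$, put
\[
Y=Dv_1,\qquad\xi=D\tilde v-Dv_1,\qquad H=D^2v_1,\qquad G=D^2h_t,\qquad Q=\xi\cdot G^{-1}\xi .
\]
Then $y=Y+t\xi$ and $G\geq(1-t)H$. The density to be estimated is
\begin{equation}\label{dens}
\int_0^{1-\theta}(1-t)\,|\xi|^2\rho_1(Y)\,\frac{\det H}{\det G}\,dt .
\end{equation}
Differentiating $Dh_t(x(t))=y$ gives $x'(t)=-G^{-1}\xi$. Hence $Q=\frac{d}{dt}\big[(v_1-\tilde v)(x(t))\big]$, and
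\begin{equation}\label{Qint}
\int_0^{1-\theta}Q\,dt\leq CR(1+|z|).
\end{equation}

\emph{Step 2: The Jacobian is controlled by $Q$.} Let $\Lambda_1$ be the least eigenvalue of $H^{1/2}G^{-1}H^{1/2}$. All eigenvalues of this matrix are at most $(1-t)^{-1}$. So
\[
\frac{\det H}{\det G}\leq(1-t)^{1-n}\Lambda_1\quad\text{and}\quad Q\geq\Lambda_1\,\xi\cdot H^{-1}\xi .
\]
For a unit vector $\nu$, we have $(\xi\cdot\nu)^2\leq(\xi\cdot H^{-1}\xi)(\nu\cdot H\nu)$. By the last inequality in (\ref{ker}),
\[
\nu\cdot H\nu=-\p_\nu(\phi_\nu*b_1)\leq\phi_\nu*b_1=s_\Om(\nu)-Y\cdot\nu .
\]
Combining these inequalities, we get
\begin{equation}\label{jac}
(\xi\cdot\nu)^2\,\frac{\det H}{\det G}\leq(1-t)^{1-n}\big(s_\Om(\nu)-Y\cdot\nu\big)\,Q .
\end{equation}

\emph{Step 3: Conclusion.} If $n=2$, take $\nu$ parallel to $\xi$ in (\ref{jac}). The integrand in (\ref{dens}) is then at most $R\|\rho_1\|_{L^\infty}Q$, and (\ref{Qint}) gives (ii).

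For (i), let $y\in\Om_r$ and $A=\|d\cdot\rho_1\|_{L^\infty}$. At times when $d(Y)\geq r/2$, the integrand is at most $2AR^2r^{-1}(1-t)^{1-n}$. At the other times, choose $\nu$ with $s_\Om(\nu)-Y\cdot\nu=d(Y)$. Since $s_\Om(\nu)-y\cdot\nu>r$, we have $|\xi\cdot\nu|\geq r/2$. The factor $d(Y)$ in (\ref{jac}) cancels the one in $\rho_1(Y)\leq A/d(Y)$, so the integrand is at most $4AR^2r^{-2}(1-t)^{2-n}Q$. By (\ref{Qint}), the integral (\ref{dens}) is at most
\[
CAR^2\big(r^{-1}\theta^{1-n}+Rr^{-2}\theta^{2-n}(1+|z|)\big).
\]
Since $R\theta\leq r$, this proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
\emph{Step 1: Estimates for $\mu_\e$.} By Lemma \ref{step0} and Lemma \ref{step1}(i), every Borel set $E$ satisfies
\begin{equation}\label{est0}
|\mu_\e|(E)\leq CR^2\int_0^1K\big(\rho_0,(1-t)^{-n}|E|\big)\,dt .
\end{equation}

Let $0<r\leq R/2$ and $E\subset\Om_r$. In the definition of $\mu^1$, split the integral in $t$ at $1-\theta_z$, where
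\[
\theta_z=\frac rR\,e^{-|z|/n}\leq\frac12 .
\]
By Lemma \ref{step1}(ii), the times $t\geq1-\theta_z$ contribute to $|\mu^1|(E)$ at most
\begin{equation}\label{late}
CR^2K(\rho_2',|E|)\int_{\R^n}\theta_z^2\,dz\leq CR^2K(\rho_2',|E|).
\end{equation}
The times $t\leq1-\theta_z$ contribute $\int m_{z,\theta_z}(E)\,b_1(z)\,dz$. To bound this term, note that
\begin{equation}\label{zint}
\int_{\R^n}(1+|z|)\,\theta_z^{1-n}b_1(z)\,dz=c_n(R/r)^{n-1}\int_{\R^n}(1+|z|)e^{-|z|/n}dz\leq C(R/r)^{n-1}.
\end{equation}

Lemma \ref{step1}(i) and (\ref{Kscale}) give $m_{z,\theta}(E)\leq R^2\theta^{1-n}K(\rho_1,|E|)$. Together with Lemma \ref{step0}, which also bounds $\mu^0$, this yields
\begin{equation}\label{est1}
|\mu_\e|(E)\leq CR^2(R/r)^{n-1}K(\rho_0+\rho_2',|E|)\quad\text{for }E\subset\Om_r .
\end{equation}
If $|\sigma|(\p\Om)=0$, then $\rho_2(\p\Om)=0$, and the same argument with $r=R/2$ gives (\ref{est1}) for all Borel sets $E$.

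Under the hypothesis of (ii) and for small $\e$, we have $d\cdot\rho_0\leq2MR$ and $\rho_2'\leq2M$. We now bound $m_{z,\theta_z}$ by Lemma \ref{timeint}(i). With Lemma \ref{step0}, (\ref{late}) and (\ref{zint}), we obtain
\begin{equation}\label{est2}
|\mu_\e|\leq CMR^2(R/r)^n\quad\text{in }\Om_r .
\end{equation}
If $n=2$, then Lemma \ref{step0}, (K1) and Lemma \ref{timeint}(ii) with $\theta\to0$ give
\begin{equation}\label{est3}
|\mu_\e|\leq CR^2\|\rho_0\|_{L^\infty}\quad\text{in }\Om .
\end{equation}

\emph{Step 2: The limit $\e\to0$.} By (\ref{est0}), the masses of $\mu_\e$ are bounded. Let $\mu^{in}$ be a weak limit along a sequence $\e\to0$. By (\ref{rhos}) and (\ref{taylor}), it satisfies (\ref{divdiv}) with $\sigma$ replaced by $\int_\Om(P_x-\delta_x)\,d\sigma^-(x)$.

We have $\rho_0\leq f^-+2^n\e$ and $\rho_2'\leq f^++\e$ in $\Om$. By (K2), the estimates (\ref{est0}) and (\ref{est1})--(\ref{est3}) pass to $\mu^{in}$, with $f^-$ and $f^+$ in place of $\rho_0$ and $\rho_2'$. The limit of (\ref{est0}) shows that $\mu^{in}$ is absolutely continuous on $\R^n$. The other three estimates and (K1) give (i), (ii) and (iii).

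\emph{Step 3: The boundary part.} If $x\in\p\Om$, then $P_x$ is carried by the intersection of $\bOm$ with a supporting hyperplane at $x$. Hence
\[
\mu^{bd}=\int_{\p\Om}\int\int_0^1(1-t)\,(y-x)\otimes(y-x)\,\delta_{x+t(y-x)}\,dt\,dP_x(y)\,d\sigma^-(x)
\]
is carried by $\p\Om$. It vanishes if $\sigma^-(\p\Om)=0$ or $\Om$ is strictly convex. By Taylor's formula, $\mu=\mu^{in}+\mu^{bd}$ satisfies (\ref{divdiv}).
\end{proof}

\section{A priori estimates for minimizers}\label{min_sec}
In this section $u$ is the minimizer in Theorem \ref{thmD} (case D) or in Theorem \ref{thmN} (case N). The constants $c$ and $C$ depend on the quantities listed in those theorems. In case D we extend $u$ by $\varphi$, and we shrink $\tilde\Om$ so that it is bounded and $\varphi$ is $C^2$ on its closure. Let $L$ be the Lipschitz constant of $u$.

The field $F_p(x,u,Du)$ is bounded and has bounded variation in $\Om$. By the Gauss--Green formula \cite[Chapter 3]{AFP}, there is a finite measure $\sigma$ on $\bOm$ such that
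\begin{equation}\label{sigma}
\int_\Om\big(F_z\,\zeta+F_p\cdot D\zeta\big)dx=\int\zeta\,d\sigma\quad\text{for all Lipschitz }\zeta .
\end{equation}
It equals $f$ in $\Om$, and $|\sigma|\leq C\mathcal H^{n-1}$ on $\p\Om$. Computing with $u_\delta$ and using $0\leq F_{pp}\leq CI$, we find
\begin{equation}\label{onesided}
-C(1+\Delta u)\leq f\leq C\quad\text{as measures in }\Om .
\end{equation}
By minimality, $\int(w-u)\,d\sigma\geq0$ for every competitor $w$.

\begin{lem}\label{ac}
In both cases, $f\in L^1(\Om)$.
\end{lem}
\begin{proof}
In case N, apply Lemma \ref{obst} with $\Gamma=\emptyset$. In case D, apply it to the restriction of $\sigma$ to $\Om$, with $\Gamma=\p\Om$ and with $g$ from Lemma \ref{glue}. We obtain $\sigma'\in\cC^*$ with $\int u\,d\sigma'=0$. In $\Om$ we have $(\sigma')^-=f^-$ and $(\sigma')^+\leq C$. In case N we also have $(\sigma')^+\leq C\mathcal H^{n-1}$ on $\p\Om$.

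\emph{Step 1: Regular points.} We call $y\in\bOm$ regular, and attach to it a hypersurface $\Sigma$ through $y$, in each of the following situations.
\begin{itemize}
\item[(a)] $y\in\Om$ and $u$ has a second order expansion at $y$. Here $\Sigma$ is any hyperplane through $y$.
\item[(b)] We are in case D and $y\in\p\Om$. Here $\Sigma$ is a supporting hyperplane of $\Om$, so $u=\varphi$ on $\Sigma$ near $y$.
\item[(c)] We are in case N and $y\in\p\Om$. In a chart where $\Om=\{x_n>\psi(x')\}$, both $\psi$ and $u(x',\psi(x'))$ have second order expansions at $y$. Here $\Sigma=\p\Om$.
\end{itemize}
In (c), the functions $\psi$ and $u(x',\psi(x'))+L\psi(x')$ are convex. So by Alexandrov's theorem, $(\sigma')^+$-a.e. point is regular. If $y$ is regular and $\ell\leq u$ is affine with $\ell(y)=u(y)$, then
\begin{equation}\label{quad}
u-\ell=O(|\cdot-y|^2)\quad\text{on }\Sigma\text{ near }y .
\end{equation}

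\emph{Step 2: Quadratic growth propagates along segments.} Let $P_x$ be the kernel of Theorem \ref{strassen} for $\sigma'$. Since $\int u\,d\sigma'=0$, Jensen's inequality shows that $\int u\,dP_x=u(x)$ for $f^-$-a.e. $x\in\Om$. For $f^-$-a.e. $x$ it is also true that $P_x$-a.e. point is regular. Fix such an $x$, an affine function $\ell$ supporting $u$ at $x$, and a regular point $y\in\supp P_x$. Then $u=\ell$ on the convex hull of $\supp P_x$, and $x$ lies in the relative interior of this hull. We claim that
\begin{equation}\label{quadx}
(u-\ell)(x+\zeta)=O(|\zeta|^2)\quad\text{as }\zeta\to0 .
\end{equation}

This is clear if $y=x$. Otherwise there is $\bar y\in\Om$ with $u(\bar y)=\ell(\bar y)$ such that $x$ lies in the open segment from $\bar y$ to $y$. In case (a), take $\Sigma$ orthogonal to this segment. In all three cases, the ray from $\bar y$ through $x+\zeta$ meets $\Sigma$, beyond $x+\zeta$, at a point $y_\zeta=y+O(|\zeta|)$. By convexity, $0\leq(u-\ell)(x+\zeta)\leq(u-\ell)(y_\zeta)$. So (\ref{quadx}) follows from (\ref{quad}).

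By (\ref{quadx}), $\Delta u(B_r(x))=O(r^n)$. By (\ref{onesided}), $f^-$ therefore has finite upper density with respect to Lebesgue measure at $f^-$-a.e. point. A singular measure has infinite density at almost every point with respect to itself \cite[Chapter 2]{AFP}. Hence $f^-$ has no singular part.
\end{proof}

The next lemma supplies the hypothesis of Theorem \ref{key}(ii). Its first two steps are the argument of Caffarelli and Lions (see \cite{MRZ1}), with the dependence on $d$ made explicit. The last step resembles the estimates for convex envelopes in \cite{DF}.

\begin{lem}\label{hess}
Assume that $F_{pp}>0$. In case D, assume also that $D^2\varphi>0$. Then $u\in C^{1,1}_{loc}(\Om)$ and $|D^2u|\leq C/d$ a.e. Consequently, $-C/d\leq f\leq C$.
\end{lem}
\begin{proof}
Fix a point of $\Om$ and take it as the origin. Write $d=d(0)$. Let $\ell$ support $u$ at $0$, and put $\bar u=u-\ell\geq0$ and $h=\max_{\overline{B_r}}\bar u$. We show that
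\begin{equation}\label{hgoal}
h\leq Cr^2/d\quad\text{for }r\leq c_0d,
\end{equation}
where $c_0<1/4$ is a small constant. For a convex function this implies the first two claims \cite[Lemma A.32]{Fi}. The last claim then follows from (\ref{onesided}).

\emph{Step 1: A thin section.} We may assume that $h=\bar u(re)>0$ with $|e|=1$. Note that $h\leq2Lr$. Since $re$ is a maximum point on the ball, every subgradient of $\bar u$ there is a multiple of $e$. Since $\bar u(0)=0$, the factor is at least $h/r$. Hence
\begin{equation}\label{grow}
\bar u(x)\geq\frac hr\,x\cdot e\quad\text{when }x\cdot e\geq r .
\end{equation}
Let
\[
\eta=\Big(\frac h{2r}(x\cdot e+r)-\bar u\Big)^+,\qquad Z=\{x\in\bOm:\eta>0\}.
\]
Then $Z$ is convex and $Z\subset\{|x\cdot e|<r\}$. The function $\eta$ is concave on $Z$, with $\eta\leq h$ and $\eta(0)=h/2$. Also $\bar u<h$ on $Z$.

\emph{Step 2: The case where $u+\eta$ is a competitor.} This always holds in case N. By Lemma \ref{glue}, it holds in case D if $Z\cap\p\Om=\emptyset$. On $Z$ we have $D\eta=P-Du$ with a constant vector $P$, and $|P|\leq2L$. Since $F_{pp}>0$,
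\[
F_p(x,u,Du)\cdot D\eta\leq F_p(x,u,P)\cdot D\eta-c|D\eta|^2 .
\]
The field $F_p(x,u(x),P)$ is Lipschitz. So minimality and an integration by parts give
\[
\int_\Om|D\eta|^2\leq C\int_\Om\eta+C\int_{\p\Om}\eta .
\]
Let $\nu$ be the outer normal. We have $x\cdot\nu\geq d$ on $\p\Om$, and concavity gives $x\cdot D\eta\leq h$ on $Z$. Hence
\[
d\int_{\p\Om}\eta\leq\int_Z(n\eta+x\cdot D\eta)\leq(n+1)h|Z| .
\]
Thus $\int_\Om|D\eta|^2\leq Ch|Z|/d$.

On the other hand, let $x\in Z/2$. Then $\eta(x)\geq h/4$ and $B_{d/2}(x)\subset\Om$, while $\eta(x+2re)=0$. So $h^2/16\leq2r\int_0^{2r}|D\eta(x+se)|^2ds$. Integrating over $Z/2$ gives $h^2|Z|\leq Cr^2\int_\Om|D\eta|^2$. This proves (\ref{hgoal}).

\emph{Step 3: Case D with a point $a\in Z\cap\p\Om$.} Let $\Sigma$ be a supporting hyperplane of $\Om$ at $a$, with outer unit normal $\nu$. On $\Sigma\cap\tilde\Om$, the function $\bar u=\varphi-\ell$ is nonnegative, $C^2$ and uniformly convex. Write $a=\varrho\nu+a'$ and $e=(e\cdot\nu)\nu+\tau$ with $a',\tau\perp\nu$. Then $\varrho\geq d$.

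We claim that $|a'|^2\leq C\varrho$. This is clear if $\varrho\geq r_0:=\dist(\bOm,\p\tilde\Om)$. Otherwise $\varrho\nu\in\Sigma\cap\tilde\Om$. Uniform convexity on the segment from $a$ to $\varrho\nu$ then gives
\[
c|a'|^2\leq\bar u(a)+\bar u(\varrho\nu)\leq h+2L\varrho\leq C\varrho .
\]

If $|\tau|\leq1/2$, then $|e\cdot\nu|\geq3/4$, and $|a\cdot e|<r\leq\varrho/4$ forces $|a'||\tau|\geq\varrho/2$. So in all cases $|\tau|\geq c\sqrt d$. Let $\zeta=4r\tau/|\tau|^2$. Then $|\zeta|\leq Cr/\sqrt d<r_0$ if $c_0$ is small, and $(a+\zeta)\cdot e\geq3r$. By (\ref{grow}),
\[
3h\leq\bar u(a+\zeta)+\bar u(a-\zeta)\leq2\bar u(a)+C|\zeta|^2\leq2h+Cr^2/d .
\]
This proves (\ref{hgoal}) in the remaining case.
\end{proof}

\section{Proofs of the main theorems}\label{pf_sec}
We begin with an observation. Suppose that $\sigma'\in\cC^*$ and $\int u\,d\sigma'=0$, and let $\mu'$ be given by Theorem \ref{key} for $\sigma'$. Then
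\begin{equation}\label{compl}
\int D^2u_\delta:d\mu'=\int u_\delta\,d\sigma'\to0 .
\end{equation}
The integrand on the left is nonnegative, so $\mu'$ satisfies (\ref{M2}).

\begin{proof}[Proof of Theorem \ref{thmL}]
\emph{Step 1: Reduction to Theorem \ref{key}.} Take $\cA$ and $g$ from Lemma \ref{glue}. Lemma \ref{obst} with $\Gamma=\p\Om$ gives a function $0\leq\lambda\leq f^+$ that vanishes off $\{u=g\}$, and a measure $\beta\geq0$ on $\p\Om$, such that
\[
\sigma'=(f-\lambda)\,dx+\beta\in\cC^*,\qquad\int u\,d\sigma'=0 .
\]
Let $\mu'$ be given by Theorem \ref{key} for $\sigma'$. Since $(\sigma')^-(\p\Om)=0$, we have $\mu'\in L^1(\Om)$ and $\mu'(\p\Om)=0$. Since $-f^-\leq f-\lambda\leq f^+$, the function $\mu'$ obeys the estimates (i) and (ii). It satisfies (\ref{M2}) by (\ref{compl}). It remains to find a multiplier for $(u,\lambda)$.

\emph{Step 2: Transport of $\lambda$ to the boundary.} Let $(a_i,p_i)$ be a dense sequence in $\cA$ and put $\ell_i=\ell_{a_i,p_i}$. Fix $N$. For $x\in\Om$, let $i(x)$ be the least index $i\leq N$ at which $\ell_i(x)$ is largest. The convex set $Z_i=\{\ell_i=\max_{j\leq N}\ell_j\}$ contains $a_i$. The indices that occur as $i(x)$ correspond to distinct affine functions, so their sets $Z_i$ have disjoint interiors. The map $x\mapsto(1-t)x+ta_i$ sends $Z_i$ into itself. Hence, for $t<1$,
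\[
|\{x\in\Om:(1-t)x+ta_{i(x)}\in E\}|\leq(1-t)^{-n}|E| .
\]

Let $\pi_N$ be the image of $\lambda$ under $x\mapsto(x,a_{i(x)},p_{i(x)})$, and let $\pi$ be a weak limit of a subsequence on $\bOm\times\cA$. The first marginal of $\pi$ is $\lambda$. By (K2),
\begin{equation}\label{piest}
\pi\{(1-t)x+ta\in E\}\leq K(\lambda,(1-t)^{-n}|E|)\quad\text{for }t<1 .
\end{equation}
Since $\max_{j\leq N}\ell_j\to g$ uniformly on $\bOm$, we have $\ell_{a,p}(x)=g(x)=u(x)$ for $\pi$-a.e. $(x,a,p)$. For such a triple, $u=\ell_{a,p}$ on the segment $[x,a]$.

\emph{Step 3: A multiplier for $(u,\lambda)$.} Define
\[
\hat\mu=\int\int_0^1t\,(a-x)\otimes(a-x)\,\delta_{x+t(a-x)}\,dt\,d\pi .
\]
By (\ref{piest}), $\hat\mu$ is absolutely continuous. If $x+t(a-x)\in\Om_r$, then $(1-t)R\geq r$. So for $E\subset\Om_r$,
\[
|\hat\mu|(E)\leq R^2K(\lambda,|E|)\int_0^{1-r/R}(1-t)^{-n}dt\leq R^2(R/r)^{n-1}K(\lambda,|E|).
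\]
By (K1) and $0\leq\lambda\leq f^+$, the function $\hat\mu$ obeys (i) and (ii). Taylor's formula at $a$ gives
\begin{equation}\label{hatid}
\int D^2w:d\hat\mu=\int_\Om\lambda w\,dx-\int\big(w(a)+Dw(a)\cdot(x-a)\big)\,d\pi\quad\text{for }w\in C^2(\R^n).
\end{equation}
In particular, $\p_{ij}\hat\mu_{ij}=\lambda$ in $\Om$.

To check (\ref{M2}), let $0\leq\zeta\in C^\infty_c(\Om)$. For a triple $(x,a,p)$ as in Step 2, put
\[
\chi(t)=t\,\zeta(x+t(a-x)),\qquad\psi_\delta(t)=(u_\delta-\ell_{a,p})(x+t(a-x)).
\]
Then $\chi(0)=0$, $\chi$ vanishes near $t=1$, and $\psi_\delta=O(\delta)$ on $[0,1]$, uniformly in the triple. Hence
\[
\int\zeta\,\hat\mu:D^2u_\delta=\int\int_0^1\chi\psi_\delta''\,dt\,d\pi=\int\Big(\chi'(0)\psi_\delta(0)+\int_0^1\chi''\psi_\delta\,dt\Big)d\pi=O(\delta).
\]
Thus $\mu=\mu'+\hat\mu$ is a multiplier for $(u,f)$ that satisfies (i) and (ii).

\emph{Step 4: The boundary identity.} Let $\varphi\in C^1$, and let $w=\varphi$ and $Dw=D\varphi$ on $\p\Om$. Then $w(a)+Dw(a)\cdot(x-a)=\ell_{a,p}(x)=u(x)$ for $\pi$-a.e. triple. So (\ref{hatid}) equals $\int_\Om\lambda(w-u)$. Moreover,
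\[
\int_\Om\mu':D^2w=\int w\,d\sigma'=\int(w-u)\,d\sigma'=\int_\Om(f-\lambda)(w-u).
\]
Adding these two identities gives (\ref{bdryid}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
By Lemma \ref{ac}, $f\in L^1(\Om)$. For $w\in\bar S[\varphi,\Om]$, the function $w-u$ vanishes on $\p\Om$. So (\ref{sigma}) and minimality give $\int_\Om f(w-u)\geq0$. Theorem \ref{thmL} now provides a multiplier satisfying (i). Part (ii) follows from Lemma \ref{hess} and Theorem \ref{thmL}(ii). In part (iii), $f=F_z(x,u)$ is bounded, and we use Theorem \ref{thmL}(i) with $q=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}]
Apply Lemma \ref{obst} with $\Gamma=\emptyset$ to the measure $\sigma$ in (\ref{sigma}). We get $0\leq\lambda\leq\sigma^+$, carried by $\{u=g\}$, such that $\sigma'=\sigma-\lambda\in\cC^*$ and $\int u\,d\sigma'=0$. By Lemma \ref{ac}, $\sigma'$ has the density $f-\lambda$ in $\Om$, and this density lies between $-f^-$ and $f^+$.

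Let $\mu$ be given by Theorem \ref{key} for $\sigma'$. Then (\ref{ELN}) follows from (\ref{divdiv}) and (\ref{sigma}). Part (i) follows from Theorem \ref{key} and (\ref{compl}). Part (ii) follows from Lemma \ref{hess} and Theorem \ref{key}(ii), and part (iii) from Theorem \ref{key}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corRC}]
The minimizer is Lipschitz on $\bOm$ \cite{RC,CLR1}; see also \cite[Section 1.1]{MRZ2}. So Theorem \ref{thmN} applies, with $f=n+1-\Delta u\leq n+1$. If $n=2$ and $\Om$ is strictly convex, then $D^2u\in L^\infty(\Om)$ by \cite[Theorem 1.2]{CFZ}, and part (iii) applies. This proves the first assertion.

Now let $\Om$ be strictly convex, so that $\mu(\p\Om)=0$. We have $\int u\,d\sigma=\int u\,d\lambda=0$. Since $J$ is quadratic, (\ref{ELN}) gives
\[
J(w)-J(u)-\frac12\int_\Om|Dw-Du|^2=\int(w-u)\,d\sigma=\int w\,d\lambda+\int_\Om\mu:D^2w\geq-\Lambda\int_\Om\omega\,\kappa(w)
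\]
for $w\geq0$. This is (\ref{exact}). Finally, $w=u_\delta$ is smooth and convex, $u_\delta\geq u\geq0$ in $\Om$, and $J(u_\delta)\to J(u)$. So the infimum is zero.
\end{proof}

\end{document}
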